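\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title{Avoiding Schnorr randomness in every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ there is a number $\ell$ such that every finite coloring of
$[\omega]^n$, however complex, takes at most $\ell$ values on an infinite set
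that computes no Schnorr random real. The case $n=1$ is a theorem of Liu.
For pairs the least such $\ell$ is exactly $5$, and in general it is at least
$(n-1)!$. The set can also be made cohesive for any countable collection of
sets, which answers a question of Liu.
\end{abstract}

\maketitle

\section{Introduction}

How much randomness a combinatorial problem can force into its solutions is a
recurring question in computability theory. To answer questions of Brendle,
Brooke-Taylor, Ng and Nies \cite{BBNN}, Liu \cite{Liu} proved that some part of
any finite partition of $\omega$ has an infinite subset computing no Schnorr
random real. He also obtained such a set that is cohesive for a given countable
collection of $\Delta^0_2$ sets, and asked whether the restriction to
$\Delta^0_2$ sets is needed. We remove it, and we extend the partition theorem
to colorings of $n$-element sets for every $n$.

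Every high degree contains a Schnorr random real \cite{NST}, so one has to avoid
high degrees and Martin-L\"of random reals at the same time. For partitions of
$\omega$, these were avoided separately by Monin and Patey \cite{MP1} and by Liu
\cite{Liu2}; see \cite{MP2,MP3} for later extensions. For $n\geq2$ a solution
must be allowed several colors. Wang \cite{Wang} showed that a number of colors
depending only on $n$ suffices to avoid a cone, and Cholak and Patey \cite{CP}
identified the optimal numbers as the Catalan numbers $1,2,5,14,\dots$. Patey
\cite{Patey} separated such thin set theorems from weak K\"onig's lemma. These
results on higher exponents do not control the jump of the solution, and we know
of no earlier bound, even for pairs, that gives a non-high solution to an
arbitrary coloring. The Catalan numbers turn out to be too small for this.

The results are stated in Section~\ref{secmain}. Section~\ref{seccoh} treats
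cohesive sets, Section~\ref{secproof} proves the main theorem, and
Section~\ref{seclower} proves the lower bounds.

\subsection{Preliminaries}
All colorings have finite range, and a $k$-coloring takes values below $k$.
A \emph{family} is a set of finite subsets of $\omega$. A set \emph{meets} a
family $W$ if it includes a member of $W$, and \emph{avoids} $W$ otherwise. Put
$V\wedge W=\{A\cup B:A\in V,\ B\in W\}$. We write $A<B$ if every element of $A$
is below every element of $B$. Finite objects are identified with canonical
codes, and ``almost all'' means all but finitely many. An infinite set is
\emph{$\cA$-cohesive} if, for each $A\in\cA$, almost all or only finitely many
of its elements lie in $A$.

A \emph{$Z$-functional} is a Turing functional with $Z$ as an extra oracle. For
finite $A$, the notation $\Psi^A(x)\downarrow$ requires that no number above
$\max A$ is queried in $A$ (and none at all if $A=\emptyset$). Let
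$\Tot=\{i:\varphi_i\text{ is total}\}$. A set $Z$ is high iff $\Tot$ is
$\Sigma^0_2(Z)$. By Martin's theorem, this holds iff $Z$ computes a function
dominating all computable functions. See \cite{DH} for background.

\section{Thin sets that compute no Schnorr random real}\label{secmain}

Our solutions have the following stronger property, which can be carried
through an induction.

\begin{definition}
A set $Z$ is \emph{tame} if every $Z$-computable function that is bounded by a
computable function agrees infinitely often with some total computable
function. A set $Y$ is \emph{tame over $Z$} if $Z\oplus Y$ is tame.
\end{definition}

In the terminology of \cite{BKKN}, a tame set computes no computably bounded
strongly nonrecursive function. Computable sets are tame, and tameness is closed
downward under $\leq_T$.

\begin{lemma}\label{tame}
A tame set is not high and computes no Schnorr random real.
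\end{lemma}
\begin{proof}
Let $A$ be computable from a tame set. Cut $\omega$ into consecutive intervals
$I_m$ of length $m$. Some computable $g$ has $g(m)=A\uhr I_m$ for infinitely many
$m$. The clopen sets $\{B:B\uhr I_m=g(m)\}$ have measure at most $2^{-m}$, and
$A$ lies in infinitely many of them. So $A$ is not Schnorr random. The first
assertion now follows from the theorem of \cite{NST} quoted above.
\end{proof}

The following is the main result.

\begin{theorem}\label{main}
There are numbers $\ell_1=1,\ \ell_2=5,\ \ell_3,\dots$ with the following
property. Let $Z$ be tame, let $f$ be any coloring of $[\omega]^n$, and let
$\cA\subseteq2^\omega$ be countable. Then there is an infinite $\cA$-cohesive
set $G$, tame over $Z$, such that $f$ takes at most $\ell_n$ values on $[G]^n$.
\end{theorem}

\begin{theorem}\label{lower}
There is a coloring of $[\omega]^2$ that takes five values on every infinite
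non-high set. For each $n$ there is a coloring of $[\omega]^n$ that takes at
least $(n-1)!$ values on every infinite non-high set.
\end{theorem}

Together with Lemma~\ref{tame} and \cite{NST}, these give the exact threshold
for pairs.

\begin{corollary}
The statement ``every coloring of $[\omega]^2$ takes at most $\ell$ values on
some infinite set computing no Schnorr random real'' holds if and only if
$\ell\geq5$.
\end{corollary}

The case $n=1$ of Theorem~\ref{main} answers the question at the end of
\cite[Section 3]{Liu}.

\begin{corollary}
Every countable $\cA\subseteq2^\omega$ has an $\cA$-cohesive set that computes
no Schnorr random real.
\end{corollary}

We also show that a $Z$-computable coloring of pairs has an infinite homogeneous
set tame over $Z$, for every tame $Z$ (Theorem~\ref{tech}). The usual iteration
then gives the following.

\begin{corollary}
There is a Turing ideal with no Schnorr random real that satisfies Ramsey's
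theorem for pairs and all the thin set theorems
$\mathsf{RT}^n_{<\infty,\ell_n}$.
\end{corollary}

\begin{remark}
Two further strengthenings fail already for $n=1$. There is a finite partition
all of whose infinite homogeneous sets have hyperimmune and DNR degree
\cite[Section 2]{Liu}. Such sets compute Kurtz random reals \cite{DH}. They also
compute functions eventually different from every computable function
\cite{KMS}, so the bound in the definition of tameness is needed.
\end{remark}

\section{Cohesive sets}\label{seccoh}

A family is \emph{$k$-regular} if every partition of $\omega$ into $k$ possibly
empty parts has a part meeting it. By compactness, this is witnessed by a finite
subfamily. A family is \emph{regular} if it is $k$-regular for all $k$. Regular
families generate the open largeness classes of \cite{MP1}, and the two
maximality steps below follow the idea of minimal largeness classes in
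\cite{MP2}.

\begin{theorem}\label{coh}
Let $Z$ be tame. Let $V_0\supseteq V_1\supseteq\cdots$ be uniformly $Z$-c.e.\
regular families such that the members of $V_k$ are nonempty with minimum above
$k$. For every countable $\cA$, some $\cA$-cohesive set $G$ is tame over $Z$ and
meets every $V_k$.
\end{theorem}

\begin{proof}
An ultrafilter \emph{realizes} a family if all its members meet that family. It
realizes $V\wedge W$ iff it realizes both, and $V\cup W$ iff it realizes at
least one. A collection of families is \emph{consistent} if one ultrafilter
realizes them all. This says that $\omega$ is not covered by finitely many sets
each avoiding one of the families. Equivalently, every finite conjunction from
the collection is regular.

\smallskip\noindent\emph{Step 1: the ultrafilter.}
List the $Z$-c.e.\ families as $(W_e)$, and identify a set of indices with the
corresponding collection. Inconsistency of a $\Sigma^0_2(Z)$ set of indices is
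uniformly $\Sigma^0_2(Z)$. For a $\Sigma^0_2(Z)$ set $\Theta$ of pairs $(m,E)$
with $E$ finite, put
\[
\Theta(S)=\{m:(m,E)\in\Theta\text{ for some }E\subseteq S\}.
\]
We build a maximal consistent set $I$ of indices such that
$\Theta(\omega\setminus I)\neq\Tot$ for all such $\Theta$.

Let $I_0$ be a c.e.\ set of indices for the $V_k$. Given a consistent
$\Sigma^0_2(Z)$ set $I_t$ and the $t$-th set $\Theta$, let $I_t^m$ be $I_t$
together with an index of $\bigcup_{e\in E}W_e$ for each $(m,E)\in\Theta$. The
set $B=\{m:I^m_t\text{ is inconsistent}\}$ is $\Sigma^0_2(Z)$, so it differs
from $\Tot$. If some $m$ lies in $\Tot\setminus B$, put $I_{t+1}=I^m_t$.
Otherwise fix $m\in B\setminus\Tot$ and put $I_{t+1}=I_t$. Extend
$\bigcup_tI_t$ to a maximal consistent $I$.

An ultrafilter realizing $I$ realizes $W_e$ exactly when $e\in I$. Hence it
fails to realize $I^m_t$ exactly when $m\in\Theta(\omega\setminus I)$. In both
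cases $\Theta(\omega\setminus I)$ and $\Tot$ differ at $m$.

Call the sets $\Theta(\omega\setminus I)$ \emph{enumerable}. They include
$\omega\setminus I$ and the $\Sigma^0_2(Z)$ sets, but not $\Tot$. They are closed
under computable substitution, conjunction, disjunction, existential
quantification and bounded universal quantification. Extend $\{W_e:e\in I\}$ to
a maximal consistent collection of enumerable families, and let $U$ realize it.
The two maximality properties give:
\begin{itemize}
\item[$(*)$] If $U$ does not realize an enumerable family $W$, then it realizes
an enumerable $V$ such that $V\wedge W$ is not regular. If $W$ is $Z$-c.e., then
$V$ can be chosen $Z$-c.e.
\end{itemize}

As $U$ realizes every $V_k$, it is nonprincipal. Let $G$ be sufficiently generic
for Mathias forcing with conditions $(\sigma,Y)$, where $\sigma$ is finite and
$\sigma<Y\in U$. Then $G$ is $\cA$-cohesive and meets every $V_k$.

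\smallskip\noindent\emph{Step 2: $Z\oplus G$ is not high.}
Given a condition $(\sigma,Y)$ and a $Z$-functional $\Phi$, we force
$\Tot\neq\{m:\exists x\ \Phi^G(m,x)\uparrow\}$. Let $\Gamma_m$ consist of the
finite $\tau>\sigma$ such that, for some $x$, the ultrafilter $U$ does not
realize
\[
\{\rho>\sigma\cup\tau:\Phi^{\sigma\cup\tau\cup\rho}(m,x)\downarrow\}.
\]
The relation $\tau\in\Gamma_m$ is enumerable. If $Y$ meets $\Gamma_m$, some
extension forces $\exists x\ \Phi^G(m,x)\uparrow$. If $U$ does not realize
$\Gamma_m$, shrinking $Y$ to avoid it makes convergence dense for every $x$.

So we are done unless $U$ realizes $\Gamma_m$ for all $m\in\Tot$ and does not
realize the enumerable family $\Gamma=\bigcup_{m\notin\Tot}\Gamma_m$. In that
event $(*)$ gives an enumerable $V$ realized by $U$ and a $k$ such that
$V\wedge\Gamma$ is not $k$-regular. Then
$\Tot=\{m:V\wedge\Gamma_m\text{ is $k$-regular}\}$ is enumerable, a
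contradiction.

\smallskip\noindent\emph{Step 3: $Z\oplus G$ is tame.}
Put $\psi(\langle e,m\rangle)=\varphi_e(m)$. Every computably bounded
$u\leq_TZ$ agrees with $\psi$ infinitely often. Indeed, some computable $g$
agrees infinitely often with $m\mapsto(u(\langle e,m\rangle))_{e\leq m}$, and
the recursion theorem gives $e$ such that $\varphi_e(m)$ is entry $e$ of $g(m)$
whenever that entry exists.

Fix $(\sigma,Y)$, a $Z$-functional $\Psi$, a positive computable $h$, and $m$.
Put $W_{x,v}=\{\rho>\sigma:\Psi^{\sigma\cup\rho}(x)=v\}$. If for some $x$ no
$W_{x,v}$ with $v<h(x)$ is realized by $U$, we can force that $\Psi^G$ is not a
total function below $h$.

Otherwise, for each $Z$-c.e.\ $V$ realized by $U$, we can $Z$-compute
$u(x)<h(x)$ such that $V\wedge W_{x,u(x)}$ is $(x+1)$-regular. Since $u$ agrees
with $\psi$ infinitely often, $V\wedge W^*$ is regular, where
\[
W^*=\bigcup\{W_{x,\psi(x)}:x>m,\ \psi(x)\downarrow\}.
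\]
By $(*)$, $Y$ meets $W^*$. Thus $\Psi^G$, if total and below $h$, agrees with
$\psi$ infinitely often.

We finish as in \cite{KMS}. Let $p(m)$ be the least $s$ such that, for some
$x\in[m,s]$, $\psi(x)$ halts within $s$ steps with value $\Psi^G(x)$. By Step 2,
some increasing computable $q$ exceeds $p$ infinitely often. Running $\psi(x)$
for $q(x)$ steps, with default value $0$, defines a total computable function
that agrees with $\Psi^G$ infinitely often.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We use induction on the exponent, as in \cite{Wang,CP}, and prove a statement
about sequences of finite blocks.
\begin{enumerate}
\item We define reservoirs and conditions. As in \cite{Liu}, a functional is
either forced to diverge or forced to match a computable guess infinitely
often. In the second case we merge blocks into larger blocks containing
witnesses.
\item We treat $\Pi^0_1$ classes of colorings, where a solution for any one
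member suffices. An intermediate step of this kind is also used in \cite{CLLY}.
\item We deduce the result for $\Delta^0_2$ colorings, and from that the result
for arbitrary colorings.
\end{enumerate}

\subsection{Reservoirs}
A family of nonempty sets is \emph{$d$-large} if, for every coloring $p$ of
$\omega$, it has members with arbitrarily large minimum on which $p$ takes at
most $d$ values. It is \emph{$(d,k)$-large} if every $k$-coloring takes at most
$d$ values on some member. The latter is always witnessed by a finite subfamily.

\begin{definition}
A \emph{reservoir of degree $d$} is a triple $R=(Z,(J_i),\cO)$, where $Z$ is
tame, $J_0<J_1<\cdots$ is a $Z$-computable sequence of nonempty finite sets
called \emph{blocks}, and $\cO$ is a $Z$-computable $d$-large family of subsets
of blocks, called \emph{options}. Write $X=\bigcup_iJ_i$.
\begin{itemize}
\item A \emph{transversal} is a nonempty finite subset of $X$ with at most one
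point in each block. A \emph{selection} is a nonempty finite union of options
from distinct blocks.
\item A set $Y\subseteq X$ is \emph{large} if the options inside it form a
$d$-large family, and \emph{admissible} if it is also tame over $Z$. Then
$R\uhr Y$ is the reservoir with oracle $Z\oplus Y$, the nonempty sets
$J_i\cap Y$ as blocks, and the options inside $Y$.
\item $Y$ is \emph{beyond} a finite set $I$ if $I<J_i$ for each block $J_i$
intersecting $Y$.
\item A reservoir $\hat R$ of degree $d$ \emph{refines} $R$ if
$Z\leq_T\hat Z$, $\hat X\subseteq X$, each $\hat R$-option is an $R$-selection,
and no $R$-block intersects two $\hat R$-blocks.
\end{itemize}
\end{definition}

Refinement is transitive, and tails of admissible sets are admissible.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If a finite union of families is $d$-large, so is one of them.
\item A family of subsets of blocks is $d$-large iff, for each $k$, infinitely
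many blocks include a $(d,k)$-large subfamily.
\item If $Z$ is tame, every $Z$-c.e.\ $d$-large family includes the options of a
reservoir of degree $d$ with oracle $Z$.
\item If $\hat R$ refines $R$, every $\hat R$-admissible set has an
$R$-admissible subset whose intersection with each $\hat R$-block lies in one
$R$-block.
\item For each $R$ there is a reservoir $R^+$ with the same oracle and degree,
whose blocks are blocks of $R$, such that every subset of $X$ including
infinitely many $R^+$-options is $R$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take the product of colorings witnessing failure. For (2), note that
the blocks can be colored independently. For (3), search for successive finite
$(d,k)$-large subfamilies, $k=1,2,\dots$, and use their unions as blocks. In
(4) the given set is $R$-large, so by (2) we can effectively choose $R$-blocks
witnessing this that intersect distinct $\hat R$-blocks.

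For (5), find blocks $B_1<B_2<\cdots$ such that the options in $B_k$ are
$(d,k^{2^k+1})$-large. The new options are the subsets of $B_k$ whose old
options are $(d,k)$-large. Given a $k$-coloring $p$ of $B_k$, some union of at
most $d$ color classes is a new option. Otherwise, the product of $p$ with one
witnessing $k$-coloring for each such union contradicts the choice of $B_k$.
\end{proof}

Say that a coloring of $[\omega]^n$ \emph{reduces to $\ell$ colors} if it takes
at most $\ell$ values on the transversal $n$-subsets of some admissible set.

\begin{theorem}\label{tech}
There are numbers $a(n,d)$ for $n\geq1$, and $b(n,d)$, $c(n,d)$ for $n\geq2$,
such that the following hold for every reservoir of degree $d$ with oracle $Z$.
\begin{itemize}
\item[$(A_n)$] Every coloring of $[\omega]^n$ reduces to $a(n,d)$ colors.
\item[$(B_n)$] Every $Z'$-computable coloring of $[\omega]^n$ reduces to
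$b(n,d)$ colors.
\item[$(C_n)$] For every $K$, every nonempty $\Pi^0_1(Z)$ class of $K$-colorings
of $[\omega]^n$ has a member that reduces to $c(n,d)$ colors.
\end{itemize}
We can take $a(1,d)=d$, $c(2,1)=1$, $b(2,1)=2$ and $a(2,1)=5$.
\end{theorem}

We begin with a strong form of $(A_1)$.

\begin{lemma}\label{one}
Given countably many colorings of $\omega$, there is an admissible $Y$ such that
each of them takes at most $d$ values on a tail of $Y$.
\end{lemma}
\begin{proof}
Let $V_k$ consist of the finite $(d,k+1)$-large sets of $R^+$-options with codes
above $k$. It is regular by Lemma~\ref{basic}(1). Apply Theorem~\ref{coh},
making $G$ cohesive for the sets $\{O:p[O]=S\}$, where $p$ is a given coloring
and $S$ is a set of colors. Almost all options in $G$ have the same image under
$p$. This image has size at most $d$, since $G$ meets every $V_k$. Let $Y$ be
the union of the options in $G$.
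\end{proof}

From now on, fix $n\geq2$ and $d$, and assume $(A_r)$ for all $r<n$ and all
degrees. Put
\begin{gather*}
e_0=\sum_{r=1}^{n-1}a(r,d),\qquad \kappa(e)=\sum_{r=1}^{n-1}a(r,e)-1,\\
c=c(n,d)=\kappa(e_0)+d\,a(n-1,d),\qquad e_1=e_0+c.
\end{gather*}
For $(n,d)=(2,1)$ we get $e_0=1$, $c=1$, $e_1=2$ and $\kappa(e_1)=1$.

If $f$ colors $[\omega]^n$, $0<|\rho|<n$, and $Y$ is beyond $\rho$, put
\[
f_Y(\rho)=\{f(\rho\cup\eta):\eta\subseteq Y\text{ is a transversal of size }
n-|\rho|\}.
\]

\begin{lemma}\label{stem}
Let $f$ be a $K$-coloring of $[\omega]^n$.
\begin{enumerate}
\item For each finite $I$ there is an admissible $Y$ beyond $I$ such that
$|f_Y(\rho)|\leq a(n-|\rho|,d)$ for all $\rho\subseteq I$ with $0<|\rho|<n$.
\item There are an option $O$ and an admissible $Y$ beyond $O$ such that
$\bigcup_{x\in O}f_Y(\{x\})$ has at most $d\,a(n-1,d)$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
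For (1), apply $(A_r)$ successively, for $r<n$, to the coloring
$\eta\mapsto(f(\rho\cup\eta))_{\rho\in[I]^{n-r}}$ of the $r$-sets above $I$.
For (2), apply (1) to a block whose options are $(d,2^K)$-large, and color its
points by $x\mapsto f_Y(\{x\})$.
\end{proof}

Let $\cD$ be a family of nonempty subsets of $X$. A \emph{level in $\cD$} is a
sequence $D_0<D_1<\cdots$ of its members, tame over $Z$, such that no block
intersects two of them. A transversal $n$-subset of $\bigcup_iD_i$ is
\emph{mixed} if it intersects at least two, but fewer than $n$, of the $D_i$.

Call $\cD$ \emph{$(q,e)$-rich} if, for each coloring of the sets of size at most
$q$, it has members with arbitrarily large minimum whose transversals of size at
most $q$ receive at most $e$ colors. Call $\cD$ \emph{unavoidable} if every
admissible set meets it. By $(A_r)$ for $r<n$, an unavoidable family is
$(n-1,e_0)$-rich.

\begin{lemma}\label{level}
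Let $\cD$ be $Z$-c.e.\ and $(q,e)$-rich, and let $f$ color the sets of size at
most $n$. There is a level $(D_i)$ in $\cD$ with the following property.
Consider the transversals in $\bigcup_iD_i$ of size at most $n$ that intersect
fewer than $n$ of the $D_i$, each in at most $q$ points. They receive at most
$\kappa(e)+1$ colors, and those of size $n$ receive at most $\kappa(e)$ colors.
\end{lemma}
\begin{proof}
We may assume that $f(\rho)$ determines $|\rho|$. Let $D^*$ be the set of codes
of transversals in $D$ of size at most $q$. The family $\{D^*:D\in\cD\}$ is
$e$-large, so it includes the options of a reservoir of degree $e$. In that
reservoir, apply $(A_r)$ for $r=1,\dots,n-1$ to
\[
\{\rho_1,\dots,\rho_r\}\longmapsto f(\rho_1\cup\dots\cup\rho_r),
\]
with a default value where this is undefined. From distinct blocks of the
resulting reservoir, effectively choose options $D_i^*$ so far apart that
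$(D_i)$ is a level. The transversals in question receive at most
$\sum_{r<n}a(r,e)$ colors. At least one of these colors belongs to the
singletons.
\end{proof}

The next lemma supplies the computable guesses.

\begin{lemma}\label{guess}
Let $\hat Z$ be tame and compute $Z$ and a level $(D_i)$. Let $\cO^*$ be a
$\hat Z$-c.e.\ $d$-large family of selections, each inside some $D_i$. Let $h$ be
positive and computable, let the families $W_{j,x,v}$ be uniformly
$\hat Z$-c.e., and let $N$ be $\Delta^0_2(\hat Z)$. Suppose that, for all
$j\in N$ and all $x$, almost all members of $\cO^*$ belong to
$\bigcup_{v<h(j,x)}W_{j,x,v}$.

Then there are a computable $g$ and a refinement $\hat R$ with oracle $\hat Z$,
blocks among the $D_i$ and options in $\cO^*$, such that for all $j\in N$ and
all $m$, almost all $\hat R$-options belong to $\bigcup_{x>m}W_{j,x,g(x)}$.
\end{lemma}
\begin{proof}
Let $(N_s)$ be a $\hat Z$-computable approximation to $N$. For each $k\geq1$,
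search for $s\geq k$, values $v^k_j<h(j,\langle j,k\rangle)$ for $j\leq k$, and a
finite $(d,k)$-large $\cO_k\subseteq\cO^*$ inside one $D_i$ later than those
already used, such that
\[
\cO_k\subseteq W_{j,\langle j,k\rangle,v_j^k}\quad\text{for all }j\in N_s
\text{ with }j\leq k.
\]
The search halts by Lemma~\ref{basic}(1),(2). The function
$k\mapsto(v_j^k)_{j\leq k}$ is computably bounded. By tameness there is a
computable $g$ such that, for infinitely many $k$, we have
$g(\langle j,k\rangle)=v^k_j$ for all $j\leq k$. Keep the families $\cO_k$ and
their blocks $D_i$ for these $k$.
\end{proof}

\subsection{Conditions}
Fix the reservoir in Theorem~\ref{tech} and replace it by the one from
Lemma~\ref{basic}(5). Call the result $R_0$, with oracle $Z_0$. It now suffices
to build $G\subseteq X_0$ that is tame over $Z_0$, includes infinitely many
$R_0$-options, and has few colors on its $R_0$-transversals. A
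\emph{requirement} is a pair $(\Psi,h)$ of a $Z_0$-functional and a positive
computable function. Number the requirements.

\begin{definition}
Let $R$ refine $R_0$. A \emph{condition over $R$} is a triple
$\nu=(\sigma,T,\pi)$ such that:
\begin{itemize}
\item $T$ is a family closed under subsets;
\item the \emph{stem} $\sigma\in T$ is a subset of $X_0$ with $\sigma<X$;
\item $\pi$ is a $Z$-computable map sending each option to a subset of it that
includes an $R_0$-option.
\end{itemize}
For a selection $F$, let $\pi(F)$ be the union of $\pi(O)$ over its constituent
options. A \emph{candidate} is a set $\sigma\cup\tau\in T$ with
$\tau\subseteq\pi(F)$ for some selection $F$.

A condition $\hat\nu$ over a refinement of $R$ \emph{extends} $\nu$ if
$\hat\sigma$ end-extends $\sigma$, $\hat T\subseteq T$, all its candidates are
candidates of $\nu$, and each $\hat\pi(\hat O)$ includes $\pi(O)$ for some
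$R$-option $O\subseteq\hat O$.
\end{definition}

We use three kinds of extension. If $\sigma\cup\tau$ is a candidate and $Y$ is
admissible and beyond $\tau$, we can \emph{move the stem} to $\sigma\cup\tau$
over $R\uhr Y$, possibly shrinking $T$. (With $\tau=\emptyset$ this is just
restriction, which we perform tacitly.) Given a refinement $\hat R$, we can
\emph{keep the level} by putting $\hat\pi(\hat O)=\pi(\hat O)$. Or we can
\emph{drop the level} by putting $\hat\pi(\hat O)=\pi(O)$, where $O$ is the first
constituent $R$-option of $\hat O$.

\begin{definition}
The condition $\nu$ \emph{settles} $(\Psi,h)$ if one of the following holds.
\begin{itemize}
\item[(S1)] For some $x$, no candidate $A$ has $\Psi^A(x)\downarrow<h(x)$.
\item[(S2)] There is a computable $g$ such that, for each candidate $A$ and each
$m$, almost all options $O$ satisfy: either $A\cup\pi(O)\notin T$, or
$\Psi^{A\cup\rho}(x)=g(x)$ for some $\rho\subseteq\pi(O)$ and $x>m$.
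\end{itemize}
\end{definition}

Both properties pass to extensions. Once a function $g$ is chosen in (S2), we
retain it for all later extensions. For a given requirement, let
$W^\nu_{\tau,x,v}$ be the family of selections $F>\tau$ such that
$\Psi^{\sigma\cup\tau\cup\rho}(x)=v$ for some $\rho\subseteq\pi(F)$. Put
$W^\nu_{\tau,x}=\bigcup_{v<h(x)}W^\nu_{\tau,x,v}$.

Suppose $\nu$ settles the requirements below $t$, and $O$ is an option with
$\sigma\cup\pi(O)\in T$. A \emph{$t$-growth in $O$} moves the stem as follows. If
$t=2\langle j,m\rangle$ and requirement $j<t$ was settled by (S2), add a set
$\rho\subseteq\pi(O)$ as in (S2) for $A=\sigma$ and $m$. Otherwise add $\pi(O)$.
This is possible for almost all such $O$.

\begin{lemma}\label{limit}
Suppose a sequence of successive extensions settles every requirement and
contains a $t$-growth for every $t$. Then the union $G$ of its stems is tame
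over $Z_0$ and includes infinitely many $R_0$-options. All its finite subsets
belong to the family $T$ of the first condition.
\end{lemma}
\begin{proof}
The growths with odd $t$ add $R_0$-options. Every stem is a candidate of all
earlier conditions. So (S1) prevents $\Psi^G$ from being a total function below
$h$. Under (S2), the growths with even $t$ make $\Psi^G$ agree with $g$
infinitely often.
\end{proof}

\subsection{Proof of $(C_n)$}
In this subsection the family $T$ of every condition is co-c.e.\ in the current
oracle. Let $Q$ be a nonempty $\Pi^0_1(Z)$ class of colorings of $[\omega]^n$
with a common finite set of colors. A \emph{side} of $Q$ is a set $S$ of at most
$c$ colors. A selection is \emph{$S$-colored by $f$} if all its transversal
$n$-subsets have $f$-color in $S$. We view a tuple in $Q^k$ as a product
coloring. The $v$-th projection $S(v)$ of a side $S$ of $Q^k$ is a side of $Q$.

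\begin{definition}
A side $S$ of $Q$ is \emph{dead} over $R$ if one of the following holds.
\begin{enumerate}[(i)]
\item There are no $f\in Q$, option $O$ and admissible $Y$ beyond $O$ such that
$f_Y(\{x\})\subseteq S$ for all $x\in O$.
\item There is an unavoidable $Z$-c.e.\ family $\cD$ such that no $f\in Q$ has a
level in $\cD$ whose mixed sets all have $f$-color in $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dead}
Some side of $Q$ is not dead. Moreover, let $\hat R$ refine $R$, and let $S$ be a
side of a nonempty $\Pi^0_1(\hat Z)$ class $\hat Q\subseteq Q^k$, where
$k\geq1$. If some $S(v)$ is dead over $R$, then $S$ is dead over $\hat R$.
\end{lemma}
\begin{proof}
Fix $f\in Q$. Take the conjunction of $\cO$ with one witnessing family for each
side satisfying (ii). It is unavoidable, hence $(n-1,e_0)$-rich.
Lemma~\ref{level} gives a level in it whose mixed sets have at most
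$\kappa(e_0)$ colors. By shrinking its terms effectively, we obtain a level in
each of the witnessing families. These colors, together with those in
Lemma~\ref{stem}(2), form a side satisfying neither (i) nor (ii).

Suppose $S(v)$ satisfies (i). From a counterexample to (i) for $S$ we would get
one for $S(v)$, by taking an $R$-option inside the given option and thinning $Y$
by Lemma~\ref{basic}(4).

Suppose $S(v)$ satisfies (ii) with witness $\cD$. Keep the members of $\cD$
inside $\hat X$ whose intersection with each $\hat R$-block lies in one
$R$-block. This family is unavoidable over $\hat R$ by Lemma~\ref{basic}(4). An
$\hat R$-level in it is an $R$-level with the same transversals. So it witnesses
(ii) for $S$.
\end{proof}

\begin{definition}
A \emph{cover} over $R$ consists of a class $Q$ as above and a finite set $C_S$
of conditions for each side $S$. We require, for each side that is not dead:
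\begin{equation}\label{cert}
\begin{gathered}
\text{if a selection $F$ is $S$-colored by some $f\in Q$,}\\
\text{then $\sigma\cup\pi(F)\in T$ for some $(\sigma,T,\pi)\in C_S$.}
\end{gathered}
\end{equation}
A cover over a refinement of $R$ \emph{extends} this one if each of its
conditions extends a condition of this one.
\end{definition}

Conditions attached to dead sides are always discarded. A single option has no
transversal $n$-subset, so by Lemma~\ref{dead} every cover has a condition.

\begin{lemma}\label{covergrow}
A cover whose conditions settle the requirements below $t$ has an extension in
which every condition is obtained by restrictions and a $t$-growth.
\end{lemma}
\begin{proof}
Treat the sides $S$ in turn. Discard finitely many blocks, so that each
$\nu\in C_S$ has a $t$-growth in every option $O$ with $\sigma\cup\pi(O)\in T$.
If $S$ is now dead, discard $C_S$. Otherwise take $f,O,Y$ refuting (i). Pass to
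$R\uhr Y$, and replace $Q$ by its nonempty $\Pi^0_1(Z\oplus Y)$ subclass defined
by $f_Y(\{x\})\subseteq S$ for all $x\in O$.

Discard the conditions in $C_S$ with $\sigma\cup\pi(O)\notin T$, and grow the
others in $O$. If a selection $F\subseteq Y$ is $S$-colored by a member of the
new class, so is $O\cup F$. Hence \eqref{cert} is preserved.
\end{proof}

The next lemma is the central step. To keep a level on a side $S$, both the
colors inside its options and its mixed colors must lie in $S$. We obtain this
match by maximizing the number of different sides that a level exhibits.

\begin{lemma}\label{coversettle}
Every cover has an extension whose conditions all settle a given requirement.
\end{lemma}
\begin{proof}
Let $\cP$ be the set of non-dead sides having a condition that does not settle
the requirement. We use induction on $|\cP|$; the case $\cP=\emptyset$ is
trivial.

Let $N$ be the set of pairs $(\nu,\tau)$ with
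$\nu=(\sigma,T,\pi)\in\bigcup_{S\in\cP}C_S$ and $\tau\subseteq\pi(F)$ for some
selection $F$. Define $\widetilde W^\nu_{\tau,x,v}$ and
$\widetilde W^\nu_{\tau,x}$ by adding to the corresponding families all
selections $F>\tau$ with $\sigma\cup\tau\cup\pi(F)\notin T$. Let $W_k$ consist of
the selections with minimum above $k$ that lie in $\widetilde W^\nu_{\tau,x}$
whenever $(\nu,\tau)\in N$, $\tau\subseteq[0,k]$ and $x\leq k$. The $W_k$ are
uniformly $Z$-c.e.\ and decreasing.

An \emph{$s$-clique} for a tuple $\vec f$ of members of $Q$ is a tuple of
selections $(F_1,\dots,F_s)$ such that, for each coordinate $v$, there are
\emph{distinct} sides $S^v_1,\dots,S^v_s\in\cP$ with $F_j$ being $S^v_j$-colored
by $f_v$. For $k\geq1$, let $\cD_{s,k}$ consist of the nonempty finite
$D\subseteq X$ with the following property: for every $\vec f\in Q^k$ and every
$k$-coloring $p$ of $\omega$, there is an $s$-clique for $\vec f$ whose entries
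lie inside $D$, belong to $W_k$, and each have at most $d$ colors under $p$.

By compactness these families are uniformly $Z$-c.e. They decrease with $k$.
They are unavoidable for $s=0$ and empty for $s>|\cP|$. Choose the greatest $s$
such that every $\cD_{s,k}$ is unavoidable. Then fix $k$ and an admissible $Y$
avoiding $\cD_{s+1,k}$.

By compactness, a single pair $(\vec f,p)$ witnesses this for all finite subsets
of $Y$. Shrink $Y$ by $(A_1)$ so that $p$ takes at most $d$ values on it. Then
\[
Q^*=\{\vec f\in Q^k:\vec f\text{ has no $(s+1)$-clique of members of $W_k$
inside $Y$}\}
\]
is a nonempty $\Pi^0_1(Z\oplus Y)$ class. We now work over $R\uhr Y$.

Consider in turn each side $S$ of $Q^*$ whose projections all lie in $\cP$. If
some member of $Q^*$ has no $S$-colored selection in $W_k$ inside $Y$, restrict
$Q^*$ to such members and call $S$ \emph{blocked}. Otherwise call $S$
\emph{open}. At the end $Q^*$ is still a nonempty $\Pi^0_1(Z\oplus Y)$ class.
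Every member has such a selection for each open side, and none for a blocked
side.

\smallskip\noindent\textbf{Case 1.} Every open side is dead.

Discard the blocks not lying above $k$. We define a cover with class $Q^*$. A
side with a dead projection is dead. Any other side $S$ with a projection
$S(v)\notin\cP$ inherits $C_{S(v)}$.

Only the blocked sides remain. For $(\nu,\tau)\in N$ with $\tau\subseteq[0,k]$,
and for $x\leq k$, put
\[
T_{\tau,x}=\{A\in T:\text{no $\rho\subseteq A$ with $\rho>\sigma\cup\tau$ has }
\Psi^{\sigma\cup\tau\cup\rho}(x)\downarrow<h(x)\}.
\]
Give each blocked side all the conditions $(\sigma\cup\tau,T_{\tau,x},\pi)$ with
$\sigma\cup\tau\in T_{\tau,x}$. They satisfy (S1). A selection $F$ colored within
a blocked side lies outside one of the $\widetilde W^\nu_{\tau,x}$ defining
$W_k$. This says that $\sigma\cup\tau\cup\pi(F)\in T_{\tau,x}$. So \eqref{cert}
holds, and this cover is as required.

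\smallskip\noindent\textbf{Case 2.} Some open side $S$ is not dead.

An $S$-colored member of $W_k$ is a $1$-clique, so $s\geq1$. The family of
nonempty $D\subseteq Y$ with $D\in\cD_{s,\min D+1}$ is c.e.\ in $Z\oplus Y$. It
is unavoidable: an admissible set with least element $y$ includes a member of
$\cD_{s,y+1}$, to which we can add $y$. Since (ii) fails, there are
$\vec f\in Q^*$ and a level $(D_i)$ in this family whose mixed sets have
$\vec f$-colors in $S$. We may assume $\min D_0\geq k$. Let $Z_1$ be the join of
$Z$, $Y$ and this level.

An \emph{object} is an $s$-tuple of members of $W_{\min D_i+1}$ inside $D_i$,
for some $i$. For $l\geq k$, let $V_l$ consist of the finite sets of objects with
codes above $l$ that contain, for each tuple in $Q^l$ and each $l$-coloring $p$,
a clique for that tuple whose entries each have at most $d$ colors under $p$.
These families are decreasing and uniformly $Z_1$-c.e.

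Each $V_l$ is regular. Suppose no part of some finite partition meets it. By
compactness, each part has a tuple and a coloring for which none of its objects
with code above $l$ works. Concatenate the tuples and take the product of the
colorings. For large $i$, the set $D_i$ supplies an object working for all of
them, a contradiction.

Theorem~\ref{coh} gives a set $H$, tame over $Z_1$, that meets every $V_l$.
By cohesiveness, after deleting finitely many elements, we may assume that each
statement ``$F_j$ is $S'$-colored by $f_v$'', for $S'\in\cP$, has the same truth
value for all objects in $H$.

Some object in $H$ is a clique for $\vec f$, with sides $S_j^v$. As $S$ is open,
some member of $W_k$ inside $Y$ is $S$-colored by $\vec f$. Appending it cannot
give an $(s+1)$-clique, since $\vec f\in Q^*$. Therefore
\[
S^v_j=S(v)\quad\text{for some $j$ and $v$.}
\]
Fix these, and let $\cO^*$ be the family of $j$-th entries of objects in $H$. It
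is c.e.\ in $Z_1\oplus H$, and $d$-large because $H$ meets every $V_l$. All its
members are $S(v)$-colored by $f_v$, and almost all lie in any given $W_l$.

Apply Lemma~\ref{guess} to $\cO^*$, $N$ and the families $\widetilde W$,
obtaining $\hat R$. Keep the level for the conditions in $C_{S(v)}$; they now
satisfy (S2). Drop it for the conditions of all other sides of $Q$.

Let $\hat Q$ consist of the $f\in Q$ that give a color in $S(v)$ to every
$R$-transversal $n$-subset of an $\hat R$-selection that is not an
$\hat R$-transversal. Such a set is mixed or lies in one $\hat R$-option. So
$\hat Q$ is a $\Pi^0_1(\hat Z)$ class containing $f_v$.

We check \eqref{cert} for $\hat Q$. An $\hat R$-selection that is $S(v)$-colored
over $\hat R$ is also $S(v)$-colored over $R$. If it is $S'$-colored over
$\hat R$ for another side $S'$, then the union of the first $R$-options of its
constituents is $S'$-colored over $R$. In both cases the old instance of
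\eqref{cert} applies. Dead sides stay dead, and $S(v)$ has left $\cP$. The
induction hypothesis finishes the proof.
\end{proof}

Now let $Q$ be the class given in $(C_n)$. Let $T$ consist of the finite
$A\subseteq X_0$ on whose transversal $n$-subsets some $f\in Q$ takes at most
$c$ values. It is co-c.e.\ in $Z_0$. Assigning $(\emptyset,T,\mathrm{id})$ to
every side gives a cover.

For $t=0,1,\dots$, apply Lemma~\ref{covergrow}, and then
Lemma~\ref{coversettle} for requirement $t$. Each cover has a finite nonempty
set of conditions, so K\"onig's lemma gives a sequence as in Lemma~\ref{limit}.
By compactness, one $f\in Q$ takes at most $c$ values on all the transversal
$n$-subsets of the resulting set $G$. This proves $(C_n)$.

\subsection{Proof of $(B_n)$ and $(A_n)$}
We run one construction twice, first for $(B_n)$ and then, using $(B_n)$, for
$(A_n)$. Let $f$ be the given $K$-coloring.

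In general put $M=K$. If $(n,d)=(2,1)$, make the following preparation before
forming $R_0$. Use Lemma~\ref{one} to make $\lim_{y\in X}f(\{x,y\})$ exist for
every $x$, and again to make this limit constant for $x\in X$. Let $M$ contain
just that color. In either case $f_Y(\rho)\subseteq M$ whenever
$\rho\subseteq X_0$ and $\min Y$ is large enough.

A \emph{branch} is a tuple $\beta=(\mu,\lambda,\Lambda,\Theta)$ of sets of colors
with $\mu,\Lambda\subseteq M$ and
\[
|\mu|\leq d\,a(n-1,d),\quad|\lambda|\leq\kappa(e_1),\quad
|\Lambda|\leq(\kappa(e_1)+1)e_0.
\]
Let $b=b(n,d)$ be the sum of these three bounds, except that $b(2,1)=2$. For
$(B_n)$ we require $\Theta=\emptyset$, and for $(A_n)$ we require
$|\Theta|\leq\kappa(e_1)+b$. Put
$K_\beta=\mu\cup\lambda\cup\Lambda\cup\Theta$. Its size is at most $b$ in the
first run, and at most
\[
a(n,d)=2b+\kappa(e_1)
\]
in the second. In particular $a(2,1)=5$.

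Let $T_\beta$ consist of the finite sets whose $R_0$-transversal $n$-subsets have
$f$-colors in $K_\beta$. We maintain conditions
$\nu_\beta=(\sigma_\beta,T_\beta,\pi_\beta)$ over a common reservoir $R$,
starting from $(\emptyset,T_\beta,\mathrm{id})$, with the following invariant.
\begin{itemize}
\item[$(\dagger)$] For every selection $F$, each $R_0$-transversal $n$-subset of
$\sigma_\beta\cup\pi_\beta(F)$ has $f$-color in $K_\beta$ or is an
$R$-transversal.
\end{itemize}
In particular $\sigma_\beta\cup\pi_\beta(O)\in T_\beta$ for every option $O$.

Restrictions and dropping a level preserve $(\dagger)$. Keeping a level preserves
it if the $n$-sets that cease to be transversals have colors in $K_\beta$.
Adding $\tau$ to the stem over $R\uhr Y$ preserves it if the transversals
$\rho\subseteq\tau$ satisfy $f(\rho)\in K_\beta$ for $|\rho|=n$ and
$f_Y(\rho)\subseteq K_\beta$ for $|\rho|<n$.

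Each branch has a counter $t_\beta$, initially $0$, and $\nu_\beta$ settles the
requirements below $t_\beta$. We describe one round of the construction.

First apply Lemma~\ref{stem}(2) to a sufficiently late tail of $R$, and shorten
$Y$ so that $\mu=\bigcup_{x\in O}f_Y(\{x\})\subseteq M$. For every branch with
first entry $\mu$, make a $t_\beta$-growth in $O$. Call the resulting reservoir
$R$. We shall make one of these branches settle requirement $t_\beta$, and then
increase its counter. For these branches, write $W^\beta_{\tau,x}$ for
$W^{\nu_\beta}_{\tau,x}$, formed for requirement $t_\beta$.

Let $\cG$ be the compact space of functions $\gamma$ on the transversals of size
at most $n$ such that $\gamma(\rho)\in K$ for $|\rho|=n$, and $\gamma(\rho)$ is a
subset of $M$ of size at most $e_0$ for $|\rho|<n$. In the run for $(B_n)$, also
require $\gamma(\rho)=f(\rho)$ for $|\rho|=n$.

A pair $(\beta,\tau)$ is \emph{$\gamma$-good} if $\beta$ has first entry $\mu$,
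$\tau\subseteq\pi_\beta(F)$ for some selection $F$, and the transversals
$\rho\subseteq\tau$ satisfy $\gamma(\rho)\in K_\beta$ for $|\rho|=n$ and
$\gamma(\rho)\subseteq K_\beta$ for $|\rho|<n$.

For a finite set $E$ of triples $(\beta,\tau,x)$, let $W_E$ be the family of
selections lying in all the corresponding $W^\beta_{\tau,x}$. For $k\geq1$, let
$\cD_{E,k}$ consist of the finite $D\subseteq X$ such that the members of $W_E$
inside $D$ form a $(d,k)$-large family. Let $\cG_0$ consist of the
$\gamma\in\cG$ such that $\cD_{E,k}$ is $(n,e_1)$-rich for all $k$ and all $E$
involving only $\gamma$-good pairs. Richness of a $Z$-c.e.\ family is
$\Pi^0_2(Z)$, by compactness. So $\cG_0$ is a $\Pi^0_1(Z')$ class in both runs.

\begin{claim}\label{negative}
If $\cD_{E,k}$ is not $(n,e_1)$-rich, then every admissible set has an admissible
subset avoiding $W^\beta_{\tau,x}$ for some $(\beta,\tau,x)\in E$.
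\end{claim}
\begin{proof}
For a suitable number of colors and a suitable lower bound on the minimum, the
colorings refuting richness form a nonempty $\Pi^0_1(Z)$ class. So do their
restrictions to $[\omega]^n$. Inside the given set apply $(C_n)$, and then
$(A_r)$ for $r<n$. One of these colorings now takes at most $c+e_0=e_1$ values on
the transversals of size at most $n$ of an admissible set. A tail $Y$ of that set
avoids $\cD_{E,k}$.

By compactness, some $k$-coloring takes more than $d$ values on each member of
$W_E$ inside $Y$. By $(A_1)$ we may shrink $Y$ to avoid $W_E$. If every tail of
$Y$ met each $W^\beta_{\tau,x}$ from $E$, a union of sufficiently late and widely
spaced witnesses would belong to $W_E$. So some tail avoids one of them.
\end{proof}

\noindent\textbf{Case 1.} $\cG_0=\emptyset$.

By compactness there is a finite $I\subseteq X$ such that each $\gamma\in\cG$ is
excluded by some $(E,k)$ whose sets $\tau$ lie inside $I$. Take $Y$ from
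Lemma~\ref{stem}(1), late enough that $f_Y(\rho)\subseteq M$ for
$\rho\subseteq I$. Choose $\gamma\in\cG$ that equals $f$ on $n$-sets and $f_Y$ on
the smaller transversals in $I$.

Claim~\ref{negative} gives a $\gamma$-good pair $(\beta,\tau)$ with
$\tau\subseteq I$, a number $x$, and an admissible subset of $Y$ avoiding
$W^\beta_{\tau,x}$. Restrict to this subset and add $\tau$ to $\sigma_\beta$.
Goodness preserves $(\dagger)$, and the new condition satisfies (S1).

\smallskip\noindent\textbf{Case 2.} $\cG_0\neq\emptyset$.

We first find a tame $Z_1\geq_TZ$ whose jump computes a member of $\cG_0$, using
cohesiveness as in \cite{JS}. Code $\cG_0$ as the set of paths through a
$Z'$-computable binary tree. Let $A_k$ be the set of strings $\alpha$, of length
and code above $k$, whose initial segments of length at most $k$ appear to be on
the tree at stage $|\alpha|$. These sets are infinite, decreasing and uniformly
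$Z$-computable. Apply Theorem~\ref{coh} to $V_k=\{\{\alpha\}:\alpha\in A_k\}$,
obtaining $H$ cohesive for all $A_k$ and all sets $\{\alpha:\alpha(j)=1\}$. The
strings in $H$ converge to a path. Put $Z_1=Z\oplus H$, let $\gamma\in\cG_0$ be
coded by this path, and enlarge the oracle of $R$ to $Z_1$.

The set $N$ of $\gamma$-good pairs is $\Delta^0_2(Z_1)$; fix an approximation
$(N_s)$. For each $k\geq1$, search for $s\geq k$ and a finite
$\cD_k\subseteq\cD_{E_k,k}$, where
\[
E_k=\{(\beta,\tau,x):(\beta,\tau)\in N_s\text{ has code at most }k,\ x\leq k\}.
\]
We require the members of $\cD_k$ to lie beyond those chosen earlier, and every
$k$-coloring of the sets of size at most $n$ to take at most $e_1$ values on the
transversals of some member. The search halts because $\gamma\in\cG_0$.

The family $\bigcup_k\cD_k$ is $Z_1$-c.e.\ and $(n,e_1)$-rich. Apply
Lemma~\ref{level} with $q=n$ to the coloring that is $(\gamma,f)$ on transversal
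$n$-sets and $\gamma$ on smaller transversals. We get a level $(D_i)$ with
$D_i\in\cD_{k_i}$ and $k_i\to\infty$.

Let $\cO^*$ consist of the members of $W_{E_{k_i}}$ inside $D_i$, for all $i$. It
is $d$-large. For $(\beta,\tau)\in N$ and any $x$, almost all its members lie in
$W^\beta_{\tau,x}$. Apply Lemma~\ref{guess} to $\cO^*$, $N$ and the families
$W^{\nu_\beta}_{\tau,x,v}$, obtaining $\hat R$.

Let $\lambda$ be the set of $f$-colors of the $R$-transversal $n$-subsets of
$\hat X$ that are not $\hat R$-transversals. Let $\Lambda$ be the union of
$\gamma(\rho)$ over the $R$-transversals $\rho\subseteq\hat X$ of size less than
$n$. By Lemma~\ref{level}, $|\lambda|\leq\kappa(e_1)$ and
$|\Lambda|\leq(\kappa(e_1)+1)e_0$.

In the run for $(B_n)$, put $\Theta=\emptyset$. In the run for $(A_n)$, apply
$(B_n)$ to $\gamma$ and restrict $\hat R$ so that its transversal $n$-sets have
at most $b$ colors under $\gamma$. Then let $\Theta$ be the set of
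$\gamma$-colors of all $R$-transversal $n$-subsets of $\hat X$. By
Lemma~\ref{level} again, $|\Theta|\leq\kappa(e_1)+b$.

Keep the level for $\beta=(\mu,\lambda,\Lambda,\Theta)$ and drop it for every
other branch. The choice of $\lambda$ preserves $(\dagger)$. If
$\sigma_\beta\cup\tau$ is a candidate of the new $\nu_\beta$, then $(\beta,\tau)$
is $\gamma$-good. For transversals of size less than $n$ this follows from the
choice of $\Lambda$. For those of size $n$ it follows from the choice of $\Theta$
in the run for $(A_n)$, and from $\gamma=f$ and $\sigma_\beta\cup\tau\in T_\beta$
in the run for $(B_n)$. So Lemma~\ref{guess} gives (S2).

\smallskip
This completes the round. There are finitely many branches, so some counter
$t_\beta$ tends to infinity. Lemma~\ref{limit}, applied to that branch, gives a
set whose $R_0$-transversal $n$-subsets have colors in $K_\beta$. This proves
$(B_n)$ and $(A_n)$, and completes the proof of Theorem~\ref{tech}.

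\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell_n=a(n,1)$. Apply $(A_n)$ to the reservoir with oracle $Z$ whose blocks
and options are the singletons. This gives an infinite $Y$, tame over $Z$, with
at most $\ell_n$ colors on $[Y]^n$. Apply Theorem~\ref{coh} over $Z\oplus Y$ to
$\cA$ and $V_k=\{\{y\}:y\in Y,\ y>k\}$, and intersect the resulting set with $Y$.
\end{proof}

\section{Colors that non-high sets cannot avoid}\label{seclower}

Let $t_i(y)$ be the number of steps needed for $\varphi_i$ to halt on all inputs
up to $y$, with value $\infty$ if one of them diverges. For $y<z$ put
\begin{align*}
s(y,z)&=\min\{i\leq y:z<t_i(y)<\infty\}\qquad(\min\emptyset=\infty),\\
\delta(y)&=\min\{i\notin\Tot:t_i(y)<\infty\}.
\end{align*}
The function $\delta$ is nondecreasing and unbounded, and
\begin{equation}\label{decode}
i<\delta(y)\ \Longrightarrow\ \bigl(i\in\Tot\iff t_i(y)<\infty\bigr).
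\end{equation}
Both $s$ and the relation $t_i(y)<\infty$ are $\emptyset'$-computable. For each
fixed $j$, the function $u_j(y)=\max\{t_i(y):i<j,\ i\in\Tot\}$ is computable,
where $\max\emptyset=0$. If $\delta(y)\geq j$ and $z\geq u_j(y)$, then
$s(y,z)\geq j$.

Fix an infinite non-high set $H$. The \emph{profile} of $x_1<\dots<x_n$ is the
sequence $(s(x_1,x_2),\dots,s(x_{n-1},x_n))$. A finite sequence of natural
numbers is \emph{recurrent} if it is the profile of tuples from $H$ with
arbitrarily large minimum. The empty sequence is recurrent. The entries of a
recurrent sequence lie in $\Tot$. Hence, for tuples with sufficiently large
minimum, having a fixed recurrent profile is decidable.

\begin{lemma}\label{join}
If $\alpha$ and $\alpha'$ are recurrent, then $\alpha^\frown i^\frown\alpha'$ is
recurrent for arbitrarily large $i$.
\end{lemma}
\begin{proof}
Fix $j$. Given $m$, we can $H$-computably find tuples $\{m\}<A_m<B_m$ in $H$ with
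profiles $\alpha$ and $\alpha'$ such that $\min B_m\geq u_j(\max A_m)$. As $H$ is
not high, there is $e\in\Tot$ with $t_e(m)>\min B_m$ for infinitely many $m$. For
all large such $m$ we have $j\leq s(\max A_m,\min B_m)\leq e$. One of these
values occurs infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Color an $n$-tuple by the order relations among the entries of its profile.
By Lemma~\ref{join} and induction, splitting at the largest entry, each of the
$(n-1)!$ strict orders occurs in $H$. This proves the second assertion.

For the first, color a pair $y<z$ according to which of the following holds,
where $s=s(y,z)$:
\begin{gather*}
(1)\ s<\delta(y);\qquad(2)\ s=\delta(y);\qquad(3)\ \delta(y)<s<\infty;\\
(4)\ s=\infty\text{ and }\delta(z)\leq y;\qquad
(5)\ s=\infty\text{ and }\delta(z)>y.
\end{gather*}
Let $\Sigma$ be the set of $i$ such that the one-term sequence $(i)$ is
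recurrent. It is infinite by Lemma~\ref{join}. Any member of $\Sigma$ gives color
(1) for large $y$. Fixing $y$ and taking $z$ large gives color (5). We show that
$\Tot\leq_TH'$ if any other color is missing, which is a contradiction.

Suppose (4) is missing. Given $i$, find $y<z$ in $H$ with $y\geq i$ and
$s(y,z)=\infty$. Then $\delta(z)>i$, so \eqref{decode} at $z$ decides whether
$i\in\Tot$.

Suppose (3) is missing. Given $i$, find $y<z$ in $H$ with $i<s(y,z)<\infty$.
Then $\delta(y)>i$, and \eqref{decode} applies again.

Suppose (2) is missing, and suppose we know $\Tot\cap[0,j)$. Using $H'$, search
for $y<z$ in $H$ such that $j\leq s=s(y,z)<\infty$, $\delta(y)\geq j$, and the
following holds for each $i\in[j,s)$ with $t_i(y)<\infty$:
\begin{equation}\label{test}
\text{there are no $y'<z'$ in $H$ with $y'\geq y$ and }u_j(y')\leq z'<t_i(y').
\end{equation}
The search halts. Indeed, let $s$ be the least member of $\Sigma$ that is at
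least $j$, and take a pair with $s(y,z)=s$ and $y$ very large. Each relevant $i$
is then in $\Tot$. A counterexample to \eqref{test} would have
$j\leq s(y',z')<s$, which is impossible for large $y'$.

Now consider any pair found by the search. If $i\notin\Tot$, then
$t_i(y')=\infty$ for large $y'$, and \eqref{test} fails. Hence $\delta(y)\geq s$.
Since (2) is missing, $\delta(y)>s$. So \eqref{decode} determines
$\Tot\cap[0,s]$, and $s\geq j$. Iterating computes $\Tot$ from $H'$.
\end{proof}

For $n\geq3$ our upper and lower bounds do not match, and we leave the exact
value open.

\begin{question}
For $n\geq3$, what is the least $\ell$ such that every coloring of $[\omega]^n$
takes at most $\ell$ values on an infinite set computing no Schnorr random real?
Does it equal the threshold for non-high sets, as it does for $n\leq2$?
\end{question}

\end{document}
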